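\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\hd}{\lfloor d/2\rfloor}

\title{Simple $d$-polytopes are $\lfloor d/2\rfloor$-linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the graph of a simple $d$-polytope, we show that any $\hd$ disjoint pairs of vertices can be joined by disjoint paths. This answers a question of Larman and Mani for simple polytopes, and confirms a conjecture of J\o rgensen, Pineda-Villavicencio and Ugon. The bound is sharp for every $d\ge2$. Along the way we prove that the graph of any simple $d$-polytope, other than a simplex, contains a subdivision of the graph of a $d$-dimensional product of two simplices. The bound also holds for zonotopes, and for all but finitely many $d$-polytopes of any given excess degree.
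\end{abstract}
\maketitle

\section{Introduction}

How many prescribed pairs of vertices of a polytope can be joined simultaneously by disjoint edge paths? The question goes back to Larman and Mani \cite{LM}. A graph with at least $2k$ vertices is called {\it $k$-linked} if, for all distinct vertices $s_1,t_1,\ldots,s_k,t_k$, there are vertex-disjoint paths $L_1,\ldots,L_k$ with $L_i$ joining $s_i$ to $t_i$. We call the given vertices {\it terminals} and the family of paths a {\it linkage}. A polytope is $k$-linked if its graph is. Larman and Mani asked whether every $d$-polytope is $\hd$-linked; see also \cite[Problem 20.2.6]{Ka}.

Our main result, in \S4, is that the answer is yes for every {\it simple} $d$-polytope, that is, whenever each vertex has degree exactly $d$. This was conjectured by J\o rgensen, Pineda-Villavicencio and Ugon \cite{JPU}, who verified it for products of two simplices. No larger number works for all simple $d$-polytopes.

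Work on the question rests on two classical facts, due respectively to Balinski and Gr\"unbaum.

\begin{theorem}[{\cite{Ba}, \cite[Sec.~11.1]{G}}]\label{classical}
The graph of a $d$-polytope is $d$-connected, and it contains a subdivision of the complete graph $K_{d+1}$.
\end{theorem}

From these, Larman and Mani deduced that every $d$-polytope is $\lfloor(d+1)/3\rfloor$-linked, and Werner and Wotzlaw \cite{WW} raised this to $\lfloor(d+2)/3\rfloor$. For arbitrary polytopes the original question has a negative answer: Gallivan \cite{Ga} found $d$-polytopes which are not $\lfloor2(d+4)/5\rfloor$-linked. Attention therefore turned to particular classes. Simplicial $d$-polytopes are $\lfloor(d+1)/2\rfloor$-linked \cite{LM}, and so are cubical $d$-polytopes for $d\ne3$, by the work of Bui, Pineda-Villavicencio and Ugon \cite{BPU1,BPU2}. Simple polytopes have the sparsest graphs of all, so density criteria such as that of Thomas and Wollan \cite{TW} are of little help for them.

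Gallivan's examples show that \cref{classical} alone cannot give the bound $\hd$. We will replace the simplex in Gr\"unbaum's theorem by a larger polytope. Like the lower bound theorems of Pineda-Villavicencio, Ugon and Yost \cite{PUY}, our first step is to fix a facet and study the vertices outside it together with the edges leading back to it. We then compare the outcome with a polytope having $d+2$ facets. As in \cite{PUY}, we write $\Delta_{r,s}$ for the product of an $r$-simplex and an $s$-simplex, where $r,s\ge1$. This is a simple $(r+s)$-polytope with $r+s+2$ facets, and $\Delta_{d-1,1}$ is the $d$-dimensional {\it prism}.

In \S2, we examine a lowest vertex outside a facet, and find a subdivision of the graph of some $\Delta_{r,s}$ with $r+s=d$. In \S3, we pass to facets again to prove that these products are linked in a stronger sense than was known. This stronger property carries over to any sufficiently connected graph containing such a subdivision, as we show in \S4. Some polytopes which are not simple are treated in \S5.

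\section{Vertices outside a facet}

A vertex of a $d$-polytope is {\it simple} if it has degree $d$. Such a vertex lies in exactly $d$ facets, each of which omits exactly one of its edges, and any $j$ of these facets intersect in a face of dimension $d-j$. We also use the fact that every polytope is contained in the cone spanned by its edges at any one vertex. See \cite{Z} for this background.

The graph of $\Delta_{r,s}$ is best pictured as a board with $r+1$ rows and $s+1$ columns. Its vertices are the cells, and two cells are adjacent when they share a row or a column.

The next result applies to every facet of a simple polytope other than a simplex. We state it in a local form which will be needed in \S5.

\begin{theorem}\label{product}
Let $P$ be a $d$-polytope which is not a simplex. Suppose that $P$ has a facet $F$ whose vertices, and all their neighbours, are simple in $P$. Then the graph of $P$ contains a subdivision of the graph of $\Delta_{r,s}$, for some $r,s\ge1$ with $r+s=d$.
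\end{theorem}

\begin{proof}
Let $\ell$ be an affine function which is zero on $F$ and positive on the rest of $P$. Among the vertices outside $F$, choose $y_0$ with $\ell(y_0)$ as small as possible. Some neighbour of $y_0$ has a smaller value of $\ell$, and so lies in $F$. In particular $y_0$ is simple. Let $y_1,\ldots,y_s$ be its neighbours in $F$, and put $r=d-s$.

If $r$ were zero, $\ell$ would decrease along every edge at $y_0$. Every other vertex would then be lower than $y_0$, and hence in $F$. So $P$ would be a pyramid with a simple apex, that is, a simplex. Thus $r,s\ge1$.

For $1\le j\le s$, let $F_j$ be the facet through $y_0$ which omits the edge $y_0y_j$. Let $G_1,\ldots,G_r$ be the other facets through $y_0$, and put $F_0=F$. In the face $F_1\cap\dots\cap F_s$, no edge at $y_0$ leads to $F$, so $\ell$ does not decrease along any of these edges. Hence $\ell\ge\ell(y_0)>0$ throughout that face, and
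\begin{equation}\label{empty}
F_0\cap F_1\cap\dots\cap F_s=\emptyset.
\end{equation}

Give each vertex $x$ of $P$ the {\it label} $(I(x),J(x))$, where
$$I(x)=\{i: x\notin G_i\}\qquad\text{and}\qquad J(x)=\{j: x\notin F_j\}.$$
By \eqref{empty}, $J(x)$ is never empty. For $0\le j\le s$, the vertex $y_j$ has label $(\emptyset,\{j\})$. It is simple, so the $d$ facets $G_1,\ldots,G_r$ and $F_l$ ($l\ne j$) are all the facets containing it. For $I\subseteq\{1,\ldots,r\}$ and nonempty $J\subseteq\{0,\ldots,s\}$, define
$$\Phi(I,J)=\bigcap_{i\notin I}G_i\ \cap\ \bigcap_{j\notin J}F_j.$$
This face contains $y_j$ for each $j\in J$, so its dimension is $|I|+|J|-1$. Its vertices are those $x$ with $I(x)\subseteq I$ and $J(x)\subseteq J$.

In particular, $\Phi(\emptyset,\{j\})$ is the vertex $y_j$, and $\Phi(\emptyset,\{j,l\})$ is an edge joining $y_j$ to $y_l$. The edge $\Phi(\{i\},\{j\})$ joins $y_j$ to a vertex with label $(\{i\},\{j\})$, which we call $y_{ij}$. Write also $y_{0j}=y_j$. The vertices $y_{ij}$, for $0\le i\le r$ and $0\le j\le s$, have different labels and so are distinct. They will be the branch vertices, with $y_{ij}$ in row $i$ and column $j$. We already have the edges within row $0$, and those joining row $0$ to the other rows. The remaining connections come from two families of polygons.
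\begin{enumerate}
\item For $i\ge1$ and $j\ne l$, the polygon $\Phi(\{i\},\{j,l\})$ contains the path $y_{ij}\,y_j\,y_l\,y_{il}$. The rest of its boundary is a path from $y_{ij}$ to $y_{il}$. An inner vertex of this path lies on none of the edges $\Phi(\{i\},\{j\})$, $\Phi(\emptyset,\{j,l\})$ and $\Phi(\{i\},\{l\})$, so its label is $(\{i\},\{j,l\})$.
\item For distinct $h,i\ge1$, the polygon $\Phi(\{h,i\},\{j\})$ contains the path $y_{hj}\,y_j\,y_{ij}$. The rest of its boundary is a path from $y_{hj}$ to $y_{ij}$. An inner vertex of this path lies on neither $\Phi(\{h\},\{j\})$ nor $\Phi(\{i\},\{j\})$, so its label is $(\{h,i\},\{j\})$.
\end{enumerate}
The labels show that no inner vertex is a branch vertex, and that no two of these paths share an inner vertex. This is the required subdivision.
\end{proof}

The simplex with vertices $y_0,\ldots,y_s$ is a familiar object. It is a face which shrinks to a point when $F$ is first pushed inwards as far as another vertex, as in McMullen's flips of simple polytopes \cite{M}.

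\section{Polytopes with $d+2$ facets}

It is shown in \cite{JPU} that $\Delta_{r,s}$ is $\lfloor(r+s)/2\rfloor$-linked. This is not quite enough for us, because a subdivided edge between two terminals may be obstructed in the surrounding graph. Let us call a linkage {\it indirect} if none of its paths is a single edge. A graph with at least $2k$ vertices is {\it indirectly $k$-linked} if any $k$ disjoint pairs of its vertices have an indirect linkage. We will prove this property for $\Delta_{r,s}$ when $r+s=2k$, without relying on \cite{JPU}.

Throughout this section we work on a board with $m\ge2$ rows and $n\ge2$ columns. By \cref{classical}, it is $(m+n-2)$-connected. A {\it line} is a row or a column. A cell is {\it free} if it is not a terminal. A line is {\it full} if it has no free cell, and {\it empty} if it has no terminal. We begin with prisms.

\begin{lemma}\label{prism}
The board with $2$ rows and $2k$ columns is indirectly $k$-linked.
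\end{lemma}

\begin{proof}
There are as many terminals as columns, so the numbers of full and empty columns are equal, say to $e$. Suppose that exactly $p$ pairs have both terminals in full columns and in different rows. Then $p\le e$, and we join each such pair through the two cells of its own empty column.

This leaves $e-p$ empty columns, and in each row it leaves $e-p$ terminals belonging to full columns. So each of these terminals $z$ can be given its own cell $z'$, lying in the same row as $z$ and in an unused empty column. For a terminal $z$ which is alone in its column, let $z'$ be the other cell of that column. The cells $z'$ are free and distinct.

Let $s,t$ be a remaining pair. If $s'$ and $t'$ are in the same row, use the path $s\,s'\,t'\,t$. If not, then $s$ and $t$ are not both in full columns, so we may suppose that $s$ is alone in its column. Then $s$ is in the same row as $t'$, and we use the path $s\,t'\,t$.
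\end{proof}

For larger boards, we will join one pair and move the others into a smaller board. To {\it move} terminals into a smaller board means to find disjoint paths from them to that board, each meeting it only in its last cell. A terminal which is already there stays where it is. An indirect linkage of the new positions, within the smaller board, then extends to an indirect linkage of the old ones.

\begin{theorem}\label{board}
If $m,n\ge2$ and $m+n=2k+2$, then the $m\times n$ board is indirectly $k$-linked.
\end{theorem}

\begin{proof}
We use induction on $k$. \cref{prism} covers $m=2$ and $n=2$, and hence $k=1$. So assume that $m,n\ge3$.

\smallskip
{\it Case 1: some pair $s,t$ has a free common neighbour $x$.}

Transposing if necessary, suppose that $s$ and $x$ lie in a row $\rho$. Then $t$ lies either in $\rho$ or in the column of $x$. We intend to use the path $s\,x\,t$, and to move the other terminals out of $\rho$.

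Call a column {\it blocked} if its $m-1$ cells outside $\rho$ are all terminals. Let $\beta$ be the number of blocked columns, and $f$ the number of free cells in $\rho$. Counting terminals gives $(n-f)+\beta(m-1)\le m+n-2$, that is,
\begin{equation}\label{free}
f\ge(\beta-1)(m-1)+1.
\end{equation}
A terminal of $\rho$ in an unblocked column can step along that column to a free cell. A terminal of $\rho$ in a blocked column can do so after a detour to a free cell of $\rho$, other than $x$, in an unblocked column.

There are enough cells for these detours whenever $f\ge\beta+1$. Indeed, suppose that $\beta'$ blocked columns meet $\rho$ in a free cell. Then at most $\beta-\beta'$ terminals need a detour, and at least $f-1-\beta'$ cells are available. Now $f\ge\beta+1$ holds if $\beta=0$, because $x$ is free. It also holds if $\beta\ge2$, by \eqref{free} and $m\ge3$.

The only other possibility is $\beta=f=1$. Then equality holds in \eqref{free}, so every terminal lies in $\rho$ or in the blocked column $\gamma$. Let $z$ be the cell common to $\rho$ and $\gamma$. If $z$ is $s$, $t$ or $x$, no detour is needed. Otherwise $x$ is not in $\gamma$, which forces $t$ to lie in $\rho$. Thus $\rho$ contains the four distinct cells $s,t,x,z$, and the columns of $s$ and $t$ contain no other terminal. In this situation we abandon $x$, and join $s$ to $t$ through the two cells of their columns in some other row. Deleting these two columns leaves an $m\times(n-2)$ board with $n-2\ge2$, which contains the other $k-1$ pairs. The inductive hypothesis applies to it.

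Apart from that situation, we have moved the other $2k-2$ terminals into the $(m-1)\times n$ board outside $\rho$, avoiding $s$, $x$ and $t$. This board is $(2k-1)$-connected. Deleting from it the column of $t$ leaves an $(m-1)\times(n-1)$ board, which has at least $2k-2$ cells. By Menger's theorem, the $2k-2$ terminals can be moved into the latter board by paths avoiding $t$. Since $(m-1)+(n-1)=2(k-1)+2$, the inductive hypothesis completes this case.

\smallskip
{\it Case 2: no pair has a free common neighbour.}

If the two terminals of a pair share a line, that line must now be full. If they do not, the other two corners of the rectangle which they determine must be terminals.

We claim that, after transposing if necessary, no row is full and some column is empty. There are only $m+n-2$ terminals, so we cannot have both a full row and a full column. If some line is full, make it a column; the remaining $n-2$ terminals cannot meet all the other $n-1$ columns. If no line is full, arrange that $n\ge m$, so that $n>k$. The column of any terminal then contains a corner of its rectangle as a second terminal, so at most $k$ columns are nonempty. This proves the claim.

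As no row is full, the terminals of each pair lie in different rows, and each nonempty column contains at least two terminals. Fix a pair $s,t$, with rows $\rho$ and $\rho'$. For a column $\gamma$, let $c(\gamma)$ be the number of terminals in it, and $c'(\gamma)$ the number of these other than $s$ and $t$. Note that $c'(\gamma)\ge1$ for every nonempty column; if $\gamma$ contains both $s$ and $t$, this is because it is full and $m\ge3$. Define the {\it overflow} of $\gamma$ by
$$o(\gamma)=\max\{0,\ c'(\gamma)-(m-2)\},$$
and let $\Omega$ be the total overflow of all the columns.

We show that at least $\Omega+1$ columns are empty. This is known if $\Omega=0$, so suppose that $\Omega>0$. For a nonempty column $\gamma$ we have
$$c(\gamma)-1-o(\gamma)\ \ge\ \begin{cases}c(\gamma)-c'(\gamma)&\text{if }o(\gamma)=0,\\ c(\gamma)-c'(\gamma)+m-3&\text{if }o(\gamma)>0.\end{cases}$$
Let $n'$ be the number of nonempty columns, and sum over them. The differences $c(\gamma)-c'(\gamma)$ add up to $2$, and the second alternative occurs at least once. Hence $2k-n'-\Omega\ge m-1$, which rearranges to $n-n'\ge\Omega+1$.

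Join $s$ to $t$ through the cells of $\rho$ and $\rho'$ in one empty column. It remains to move the other terminals out of these two rows. In each column $\gamma$, all but $o(\gamma)$ of the terminals concerned can step to distinct free cells of $\gamma$ outside $\rho$ and $\rho'$. Each of the $\Omega$ terminals left over steps along its row to an empty column of its own, and then along that column to a third row.

The other $k-1$ pairs now lie in an $(m-2)\times n$ board. If $m\ge4$, the inductive hypothesis applies. If $m=3$, this board is a single row, and we join each pair there by an edge. The terminals of each pair started in different rows, so at least one of them has moved, and the resulting linkage is again indirect.
\end{proof}

\section{Simple polytopes}

The following rerouting argument is that of Jung \cite{J} and of Larman and Mani \cite{LM}, who applied it to subdivisions of $K_{3k}$; see also \cite[Sec.~2]{WW}. Indirect linkages are exactly what it requires.

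\begin{lemma}\label{reroute}
Let $G$ be a $2k$-connected graph which contains a subdivision of an indirectly $k$-linked graph $H$. Then $G$ is $k$-linked.
\end{lemma}

\begin{proof}
Let $K$ be the subdivision, and identify its set $U$ of branch vertices with the vertex set of $H$. Given $2k$ terminals in $G$, Menger's theorem provides disjoint paths from them to $U$, each meeting $U$ only in its last vertex. Choose these paths to have as few edges outside $K$ as possible, and call them {\it routes}. Let $X\subseteq U$ be the set of their last vertices.

Let $uw$ be an edge of $H$ with $w\notin X$, and let $M$ be the corresponding path in $K$. We claim that a route can meet $M$ only if it ends at $u$. No route contains $w$. Walk along $M$ from $w$, and suppose that $y$ is the first vertex found on a route, say $R$. If $y=u$, the claim holds. Otherwise, we could divert $R$ at $y$ and send it along $M$ to $w$. By minimality, the part of $R$ beyond $y$ therefore has no edge outside $K$. It cannot leave $y$ in the direction of $w$, so it follows $M$ to $u$. This leaves no vertex of $M$ for any other route, and the claim is proved.

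Pair the vertices of $X$ as their terminals are paired, and take an indirect linkage of these pairs in $H$. Every edge of this linkage has an end outside $X$. For each pair of terminals, form the union of its two routes and the path of $K$ corresponding to its path in $H$. This is a connected subgraph containing the pair, and by the claim these $k$ subgraphs are disjoint.
\end{proof}

If $r,s\ge1$ and $r+s\ge2k\ge2$, the graph of $\Delta_{r,s}$ contains an $m\times n$ board with $m,n\ge2$ and $m+n=2k+2$. So \cref{board} and \cref{reroute} give a criterion valid for all graphs.

\begin{proposition}\label{criterion}
A $2k$-connected graph is $k$-linked if it contains a subdivision of the graph of $\Delta_{r,s}$, for some $r,s\ge1$ with $r+s\ge2k$.
\end{proposition}

We can now prove the conjecture, and check that it cannot be improved.

\begin{theorem}\label{main}
Every simple $d$-polytope is $\hd$-linked. For each $d\ge2$, the $d$-dimensional prism is not $(\hd+1)$-linked.
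\end{theorem}

\begin{proof}
Put $k=\hd$, and let $P$ be a simple $d$-polytope with $d\ge2$. If $P$ is a simplex, its graph is complete and the conclusion is obvious. Otherwise, \cref{product} provides a subdivision of the graph of some $\Delta_{r,s}$ with $r+s=d\ge2k$. The graph of $P$ is $2k$-connected by \cref{classical}, so \cref{criterion} applies.

The graph of the prism is the $2\times d$ board, and $d$ is $2k$ or $2k+1$. For $1\le i\le k+1$, pair the top cell of column $i$ with the bottom cell of column $i+1$, reading $i+1$ modulo $k+1$. Each path of a linkage must change rows. It cannot do so in any of the first $k+1$ columns, since the two cells of such a column belong to different pairs. Only $d-k-1\le k$ columns remain for the $k+1$ paths.
\end{proof}

Any spare dimensions can be used to keep the paths away from given vertices.

\begin{proposition}\label{avoid}
Let $P$ be a $d$-polytope, and let $W$ be a set of $q$ vertices which includes all the nonsimple ones. If $2k+q\le d$, then any $k$ disjoint pairs of vertices outside $W$ have a linkage avoiding $W$.
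\end{proposition}

\begin{proof}
Passing $q$ times to a facet, and omitting a vertex of $W$ each time if one remains, we reach a face $Q$ of dimension $d-q\ge2k$ which is disjoint from $W$. The vertices of $Q$ are simple in $P$, so $Q$ is a simple polytope. Deleting $W$ from the graph of $P$ leaves a $2k$-connected graph. By Menger's theorem, the terminals can be joined to $Q$ by disjoint paths which avoid $W$ and meet $Q$ only in their last vertices. \cref{main} links these last vertices within $Q$.
\end{proof}

\section{Polytopes with nonsimple vertices}

Gallivan's examples have few vertices. Werner and Wotzlaw \cite[Sec.~4]{WW} accordingly asked whether every $d$-polytope with at least $3\hd$ vertices is $\hd$-linked, or at least whether this is true for sufficiently many vertices. We do not answer these questions in general, but our results settle them for two further families.The {\it excess degree} of a $d$-polytope is the sum of $\deg v-d$ over its vertices \cite{PUY}. It is zero precisely for simple polytopes. The weaker question has a positive answer whenever the excess degree is bounded.

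\begin{proposition}
For fixed $d$ and $\xi$, only finitely many combinatorial types of $d$-polytopes with excess degree at most $\xi$ fail to be $\hd$-linked.
\end{proposition}

\begin{proof}
Such a polytope $P$ has at most $\xi$ nonsimple vertices, and all its degrees are at most $d+\xi$. So at most $\xi(d+\xi+1)$ vertices are nonsimple or adjacent to a nonsimple vertex. Each of them lies in at most $2^{d+\xi}$ facets, since a facet through a vertex is determined by its edges at that vertex. If $P$ has more than $\xi(d+\xi+1)2^{d+\xi}$ facets, then some facet contains none of these vertices. In that case $P$ is either a simplex or, by \cref{product} and \cref{criterion}, a $\hd$-linked polytope. There are only finitely many combinatorial types with a bounded number of facets.
\end{proof}

The second family contains all zonotopes, and involves no restriction on degrees.

\begin{proposition}
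A $d$-polytope which has a line segment as a Minkowski summand is $\hd$-linked.
\end{proposition}

\begin{proof}
Let $P$ be such a polytope, with $d\ge2$, and project it along the segment onto a $(d-1)$-polytope $Q$. Above each vertex of $Q$ lies an edge of $P$, with an upper and a lower end. Above each edge of $Q$ lies a polygon. Its boundary consists of two of those edges, a path joining their upper ends, and a path joining their lower ends. The inner vertices of these paths project into the relative interior of the edge of $Q$, so paths above different edges have no inner vertex in common.

By \cref{classical}, the graph of $Q$ contains a subdivision of $K_d$. Its upper and lower copies, together with the edges above its branch vertices, form a subdivision of the graph of $\Delta_{d-1,1}$. Now apply \cref{criterion}.
\end{proof}

These polytopes are decomposable as Minkowski sums. So is every simple polytope other than a simplex, and a decomposable $d$-polytope has at least $2d$ vertices; see \cite[Sec.~3]{PUY}. This suggests a next case of the question of Werner and Wotzlaw.

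\begin{question}
Is every decomposable $d$-polytope $\hd$-linked?
\end{question}

\end{document}
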